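\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Fermionic--bosonic duality for the Macdonald index]{A short proof of the fermionic--bosonic duality for the Macdonald index in Argyres--Douglas theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the fermionic--bosonic duality of Chern, Tran and Wakhare for the Macdonald index of the $(A_1,D_{2k+1})$ Argyres--Douglas theories. The conjugate Bailey pair behind this duality is obtained by checking that its two sides solve the same first-order $q$-difference equation and agree at $t=0$. The argument takes place in a ring of formal power series and quotes only the $q$-binomial theorem and the $q$-Pascal rules. It also yields the well-poised extension of the pair.
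\end{abstract}

\maketitle

\section{Introduction}

The \emph{Argyres--Douglas theories} \cite{AD1995} are strongly coupled four-dimensional superconformal field theories whose indices are usually found by indirect means; see, for instance, \cite{Son2016}. Different methods can produce very different $q$-series for one index, and matching them is then a purely mathematical problem. This note concerns such a problem for the \emph{Macdonald index} in type $(A_1,D_{2k+1})$.

For $n\in\{0,1,2,\ldots\}\cup\{\infty\}$, we write
\begin{align*}
(a;q)_n:=\prod_{0\le i<n}(1-aq^i),\qquad (a_1,\ldots,a_M;q)_n:=(a_1;q)_n\cdots(a_M;q)_n,
\end{align*}
and we put $1/(q;q)_n:=0$ for $n<0$. The \emph{$q$-binomial coefficients} are
\begin{align*}
\qbinom{m}{i}_q:=\frac{(q;q)_m}{(q;q)_i(q;q)_{m-i}}.
\end{align*}

A \emph{bosonic} single sum for the index is recorded in \cite[eq.~(2.7)]{KKS2026}. For flavor fugacity $z=1$, a \emph{fermionic} multisum was conjectured by Andrews et al.~\cite[Conjecture~4]{ABBST2025}. Chern, Tran and Wakhare \cite[Theorem~1.1]{CTW2026} extended the multisum to arbitrary $z$ and proved that the two expressions agree.

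\begin{theorem}[Chern--Tran--Wakhare]\label{th:main}
For every $k\ge 1$,
\begin{align}\label{eq:main}
&\sum_{n_k\ge \cdots\ge n_1 \ge 0} \frac{t^{n_1+\cdots+n_{k}} q^{n_1^2+\cdots + n_{k-1}^2}}{(q;q)_{n_k-n_{k-1}}\cdots (q;q)_{n_2-n_1} (q;q)_{n_1}}\sum_{j=0}^{2n_k} \qbinom{2n_k}{j}_q z^{2j - 2n_k}\notag\\
&\qquad = \frac{1}{(t,tz^2,tz^{-2};q)_\infty}\sum_{n\ge 0} (-1)^n t^{(k+1)n} q^{kn^2+\binom{n}{2}} \frac{(q^{n+1};q)_n (t^2q^{2n};q)_\infty}{(tq^n;q)_n (tq^{2n+1};q)_\infty}\notag\\
&\qquad\quad\times \sum_{j=0}^{2n} \frac{(t;q)_j (t;q)_{2n-j}}{(q;q)_j (q;q)_{2n-j}}z^{2j-2n}.
\end{align}
\end{theorem}

Their proof combines the classical Bailey chain with a conjugate Bailey pair \cite[Theorem~3.1]{CTW2026}, and the difficulty lies in this pair. They compute it from the orthogonality of the continuous $q$-Hermite polynomials, Ramanujan's ${}_1\psi_1$ sum, the $q$-Pfaff--Saalsch\"utz sum, two pairings of summands, and a limit of the very-well-poised ${}_6\phi_5$ sum.

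The pair can also be read off from Rogers' connection formula \cite{Rog1895} and the orthogonality of the continuous $q$-ultraspherical polynomials. That route goes back to Askey and Ismail \cite{AI1983}, and the relevant integral is stated in \cite[Theorem~1.2]{CL2024}. However, it only moves the work into those two theorems.

Our purpose is to prove Theorem~\ref{th:main} with none of these tools. We keep the reduction to a conjugate Bailey pair, which is due to \cite{CTW2026}. We then observe that, suitably normalized, both sides of the conjugate relation solve
\begin{align}\label{eq:difference}
X_m(t)-tX_{m+2}(t)=(1-tq^{m+1})X_m(tq),\qquad (m\ge 0).
\end{align}
A power series solution of \eqref{eq:difference} is determined by its values at $t=0$, and there the two sides visibly agree. No integral occurs, and the only summation formula we quote is the $q$-binomial theorem.

Comparing solutions of a $q$-difference equation is an old method, familiar from Rogers and Ramanujan \cite{RR1919}, and each half of our verification has a precedent. For one side, \eqref{eq:difference} is a contiguous relation for the Bailey kernel, of the kind that underlies the Bailey lattice; see the key lemmas of Dousse, Jouhet and Konan \cite{DJK2023}. For the other side, it is equivalent to a difference formula that Koornwinder \cite[Section~3]{Koo2018} derives from orthogonality. What we add is the remark that these two relations are the same equation and already force the conjugate pair, together with a direct check of the second one by the $q$-Pascal rules.

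Section~\ref{sec:Bailey} recalls, with proofs, the classical facts on Bailey pairs that we need. The new argument is in Section~\ref{sec:conjugate}, and Theorem~\ref{th:main} is deduced in Section~\ref{sec:duality}. In Section~\ref{sec:closing}, we recover the multiparameter and well-poised extensions given in \cite{CTW2026}. The second fermionic formula \cite[Theorem~1.2]{CTW2026} is independent of Theorem~\ref{th:main} and is not treated here.

\section{Bailey pairs}\label{sec:Bailey}

We work in the ring $\mathbb{Z}[z,z^{-1}][[q,t]]$. We take for granted the \emph{$q$-binomial theorem} \cite[eq.~(II.3)]{GR2004},
\begin{align}\label{eq:q-binomial}
\sum_{i\ge 0}\frac{(a;q)_i}{(q;q)_i}u^i=\frac{(au;q)_\infty}{(u;q)_\infty},
\end{align}
and the two \emph{$q$-Pascal rules}
\begin{align*}
\qbinom{m+1}{i}_q=\qbinom{m}{i-1}_q+q^i\qbinom{m}{i}_q=q^{m+1-i}\qbinom{m}{i-1}_q+\qbinom{m}{i}_q.
\end{align*}
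For any array $(f_{i,j})_{i,j\ge 0}$, these rules say that
\begin{align}
\sum_{i+j=m+1}\qbinom{m+1}{i}_q f_{i,j}
&=\sum_{i+j=m}\qbinom{m}{i}_q\big(f_{i+1,j}+q^if_{i,j+1}\big)\label{eq:Pascal-1}\\
&=\sum_{i+j=m}\qbinom{m}{i}_q\big(q^jf_{i+1,j}+f_{i,j+1}\big).\label{eq:Pascal-2}
\end{align}

A \emph{Bailey pair} $(\alpha_n,\beta_n)$ and a \emph{conjugate Bailey pair} $(\gamma_n,\delta_n)$ relative to $(t,q)$ are defined by the relations
\begin{align*}
\beta_n=\sum_{l=0}^n\frac{\alpha_l}{(q;q)_{n-l}(tq;q)_{n+l}},\qquad
\gamma_n=\sum_{l\ge n}\frac{\delta_l}{(q;q)_{l-n}(tq;q)_{l+n}},\qquad (n\ge 0).
\end{align*}
If $t^l$ divides $\delta_l$ for all $l$, we may interchange two summations to get \emph{Bailey's transform} \cite{Bai1948}:
\begin{align}\label{eq:transform}
\sum_{n\ge 0}\beta_n\delta_n=\sum_{n\ge 0}\alpha_n\gamma_n.
\end{align}

The next lemma is the standard Bailey chain issuing from the unit pair \cite[Chapter~3]{And1986}. Its proof is included only to keep the paper self-contained.

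\begin{lemma}\label{le:chain}
Let $\beta^{(0)}_0:=1$ and $\beta^{(0)}_n:=0$ for $n\ge 1$. For $k\ge 0$, put
\begin{align*}
\alpha^{(k)}_n:=(-1)^nt^{kn}q^{kn^2+\binom n2}\frac{(1-tq^{2n})(t;q)_n}{(1-t)(q;q)_n},\qquad
\beta^{(k+1)}_n:=\sum_{j=0}^n\frac{t^jq^{j^2}}{(q;q)_{n-j}}\beta^{(k)}_j.
\end{align*}
Then $(\alpha_n^{(k)},\beta_n^{(k)})$ is a Bailey pair relative to $(t,q)$ for every $k\ge 0$.
\end{lemma}

\begin{proof}
Let $k=0$. The case $n=0$ is trivial. For $n\ge 1$, the identity
\begin{align*}
(1-q^n)(1-tq^{2l})=(1-q^l)(1-tq^{n+l})+q^l(1-q^{n-l})(1-tq^l)
\end{align*}
gives
\begin{align*}
\frac{(1-q^n)\,\alpha_l^{(0)}}{(q;q)_{n-l}(tq;q)_{n+l}}=T_l-T_{l+1},\qquad
T_l:=\frac{(-1)^lq^{\binom l2}(t;q)_l}{(q;q)_{l-1}(q;q)_{n-l}(t;q)_{n+l}}.
\end{align*}
Since $T_0=T_{n+1}=0$, the sum over $0\le l\le n$ vanishes, as required.

To pass from $k$ to $k+1$, let $P_N(a):=\sum_{i=0}^N\qbinom Ni_q a^iq^{i^2}(aq^{i+1};q)_\infty$. By \eqref{eq:Pascal-1},
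\begin{align*}
P_{N+1}(a)=\sum_{i=0}^N\qbinom Ni_q a^iq^{i^2+i}(aq^{i+2};q)_\infty\big(aq^{i+1}+(1-aq^{i+1})\big)=P_N(aq).
\end{align*}
Hence $P_N(a)=P_0(aq^N)=(aq^{N+1};q)_\infty$. With $N=n-l$ and $a=tq^{2l}$, this reads
\begin{align*}
\sum_{j=l}^n\frac{t^jq^{j^2}}{(q;q)_{n-j}(q;q)_{j-l}(tq;q)_{j+l}}=\frac{t^lq^{l^2}}{(q;q)_{n-l}(tq;q)_{n+l}}.
\end{align*}
Multiply by $\alpha^{(k)}_l$ and sum over $0\le l\le n$. The left-hand side becomes $\beta_n^{(k+1)}$ by induction, and on the right we have $t^lq^{l^2}\alpha_l^{(k)}=\alpha_l^{(k+1)}$.
\end{proof}

\section{The conjugate Bailey pair}\label{sec:conjugate}

The inner sums in \eqref{eq:main} are the even-indexed members of the families
\begin{align*}
H_m(z;q):=\sum_{i+j=m}\qbinom mi_q z^{i-j},\qquad
C_m(z,t;q):=\sum_{i+j=m}\frac{(t;q)_i(t;q)_j}{(q;q)_i(q;q)_j}z^{i-j}.
\end{align*}
These are the \emph{continuous $q$-Hermite} and \emph{continuous $q$-ultraspherical polynomials}, but we need nothing about them beyond their definitions. Put
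\begin{align}\label{eq:G}
G_m(t):=\frac{(q;q)_m(t^2q^m;q)_\infty}{(t,tz^2,tz^{-2};q)_\infty}\,C_m(z,t;q).
\end{align}

\begin{theorem}\label{th:expansion}
For every $m\ge 0$,
\begin{align}\label{eq:expansion}
G_m(t)=\sum_{r\ge 0}\frac{t^r(tq^{m+r+1};q)_\infty}{(q;q)_r}\,H_{m+2r}(z;q).
\end{align}
\end{theorem}

\begin{proof}
If $X_m(t)=\sum_{d\ge 0}x_{m,d}\,t^d$ solves \eqref{eq:difference}, then
\begin{align*}
(1-q^d)\,x_{m,d}=x_{m+2,d-1}-q^{m+d}x_{m,d-1},\qquad (d\ge 1).
\end{align*}
So a solution is determined by the sequence $(X_m(0))_{m\ge 0}$. Both sides of \eqref{eq:expansion} equal $H_m(z;q)$ at $t=0$. It therefore suffices to show that both solve \eqref{eq:difference}.

\smallskip
\emph{The right-hand side.} Call it $F_m(t)$. Shifting $r$ by one in $F_{m+2}(t)$, we get
\begin{align*}
F_m(t)-tF_{m+2}(t)=\sum_{r\ge 0}\frac{t^r(tq^{m+r+2};q)_\infty}{(q;q)_r}\big[(1-tq^{m+r+1})-(1-q^r)\big]H_{m+2r}(z;q).
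\end{align*}
The bracket equals $q^r(1-tq^{m+1})$, so the sum is $(1-tq^{m+1})F_m(tq)$.

\smallskip
\emph{The left-hand side.} By \eqref{eq:q-binomial},
\begin{align*}
\sum_{m\ge 0}C_m(z,t;q)u^m=\frac{(tuz;q)_\infty}{(uz;q)_\infty}\cdot\frac{(tu/z;q)_\infty}{(u/z;q)_\infty}.
\end{align*}
Exchange the two numerators and expand again by \eqref{eq:q-binomial}. This gives
\begin{align*}
C_m(z,t;q)=\sum_{i+j=m}\frac{(tz^{-2};q)_i(tz^2;q)_j}{(q;q)_i(q;q)_j}z^{i-j}.
\end{align*}
Hence $S_m(t):=(t;q)_\infty G_m(t)$ can be written as
\begin{align*}
S_m(t)=\sum_{i+j=m}\qbinom mi_q e_{i,j},\qquad
e_{i,j}:=z^{i-j}\frac{(t^2q^{i+j};q)_\infty}{(tq^iz^{-2},tq^jz^2;q)_\infty}.
\end{align*}

With $a=tq^iz^{-2}$ and $b=tq^jz^2$, we have
\begin{align*}
e_{i+1,j}=\frac{1-a}{1-ab}\,ze_{i,j},\qquad e_{i,j+1}=\frac{1-b}{1-ab}\,z^{-1}e_{i,j}.
\end{align*}
Since $1-ab=(1-a)+a(1-b)=b(1-a)+(1-b)$, it follows that
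\begin{align*}
ze_{i,j}=e_{i+1,j}+tq^ie_{i,j+1},\qquad z^{-1}e_{i,j}=tq^je_{i+1,j}+e_{i,j+1}.
\end{align*}
These are the combinations in \eqref{eq:Pascal-1} and \eqref{eq:Pascal-2}, each with an extra factor $t$ in one term. Apply the first relation and then the second to $e_{i,j}=z^{-1}(ze_{i,j})$, and sum over $i+j=m$. We obtain
\begin{align}\label{eq:S-1}
S_m(t)=\sum_{i+j=m}\qbinom mi_q\Big(tq^je_{i+2,j}+(1+t^2q^{m+1})e_{i+1,j+1}+tq^ie_{i,j+2}\Big).
\end{align}
On the other hand, applying \eqref{eq:Pascal-2} and then \eqref{eq:Pascal-1} to $S_{m+2}(t)$ gives
\begin{align}\label{eq:S-2}
S_{m+2}(t)=\sum_{i+j=m}\qbinom mi_q\Big(q^je_{i+2,j}+(1+q^{m+1})e_{i+1,j+1}+q^ie_{i,j+2}\Big).
\end{align}

Subtract $t$ times \eqref{eq:S-2} from \eqref{eq:S-1}. The outer terms cancel, and $e_{i+1,j+1}$ is just $e_{i,j}$ with $t$ replaced by $tq$. Thus
\begin{align*}
S_m(t)-tS_{m+2}(t)=(1-t)(1-tq^{m+1})S_m(tq).
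\end{align*}
Dividing by $(t;q)_\infty=(1-t)(tq;q)_\infty$ yields \eqref{eq:difference} for $G_m(t)$.
\end{proof}

The even case is the pair of \cite[Theorem~3.1]{CTW2026}, with $z$ replaced by $z^2$.

\begin{corollary}\label{cor:conjugate}
The sequences $\gamma_n=t^nG_{2n}(t)/(tq;q)_\infty$ and $\delta_n=t^nH_{2n}(z;q)$ form a conjugate Bailey pair relative to $(t,q)$.
\end{corollary}

\begin{proof}
Take $m=2n$ and $r=l-n$ in \eqref{eq:expansion}, and multiply by $t^n/(tq;q)_\infty$.
\end{proof}

\section{Fermionic--bosonic duality}\label{sec:duality}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Corollary~\ref{cor:conjugate} and \eqref{eq:transform}, every Bailey pair relative to $(t,q)$ satisfies
\begin{align}\label{eq:master}
\sum_{n\ge 0}\beta_n\,t^nH_{2n}(z;q)=\frac{1}{(tq;q)_\infty}\sum_{n\ge 0}\alpha_n\,t^nG_{2n}(t).
\end{align}
Insert the pair of Lemma~\ref{le:chain}. Unfolding the recursion from $\beta_n^{(1)}=1/(q;q)_n$ gives
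\begin{align*}
\beta^{(k)}_{n_k}=\sum_{\substack{n_1,\ldots,n_{k-1}\\ n_k\ge\cdots\ge n_1\ge 0}}\frac{t^{n_1+\cdots+n_{k-1}}q^{n_1^2+\cdots+n_{k-1}^2}}{(q;q)_{n_k-n_{k-1}}\cdots(q;q)_{n_2-n_1}(q;q)_{n_1}},
\end{align*}
so the left-hand side of \eqref{eq:master} is that of \eqref{eq:main}. The right-hand sides agree by \eqref{eq:G} and
\[
\frac{(1-tq^{2n})(t;q)_n}{(1-t)(tq;q)_\infty}\cdot\frac{(q;q)_{2n}}{(q;q)_n}=\frac{(q^{n+1};q)_n}{(tq^n;q)_n(tq^{2n+1};q)_\infty}.\qedhere
\]
\end{proof}

The identity also holds analytically. Fix $z\ne 0$, put $\rho:=\max(|z|^2,|z|^{-2})$, and consider the polydisc $|q|<1$, $|t|<1/\rho$. On its compact subsets, the $q$-Pochhammer symbols in \eqref{eq:main} and their reciprocals are uniformly bounded. The terms with $n_k=n$ on the left, and the $n$th term on the right, are therefore $O\big((n+1)^k(\rho|t|)^n\big)$. So both sides are holomorphic on the polydisc, and we have shown that their Taylor series coincide.

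\section{Closing remarks}\label{sec:closing}

Nothing in this section is needed for Theorem~\ref{th:main}.

First, \eqref{eq:master} holds for an arbitrary Bailey pair. The general form of \emph{Bailey's lemma} \cite[Theorem~3.3]{And1986} states that if $(\alpha_n,\beta_n)$ is a Bailey pair relative to $(t,q)$, then so is
\begin{align*}
\left(\frac{(b^{-1},c^{-1};q)_n(bctq)^n}{(btq,ctq;q)_n}\,\alpha_n,\ \
\sum_{j=0}^n\frac{(b^{-1},c^{-1};q)_j(bctq)^j(bctq;q)_{n-j}}{(q;q)_{n-j}(btq,ctq;q)_n}\,\beta_j\right).
\end{align*}
As in \cite{CTW2026}, one may apply this to $(\alpha_n^{(0)},\beta_n^{(0)})$ with $(b,c)=(b_1,c_1),\ldots,(b_k,c_k)$ in turn. Then \eqref{eq:master} becomes the multiparameter identity \cite[Theorem~4.1]{CTW2026}.

Second, the well-poised extension of Corollary~\ref{cor:conjugate} comes from the same equation \eqref{eq:difference}, with the initial condition imposed at $t=s$ instead of $t=0$. The resulting expansion is the dual form of Rogers' connection formula; compare \cite{AI1983}. We adjoin $s$ as a further power series variable and write $\pi_r(t):=(t-s)(t-sq)\cdots(t-sq^{r-1})$, with $\pi_0(t):=1$.

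\begin{theorem}\label{th:WP}
For every $m\ge 0$,
\begin{align}\label{eq:WP}
G_m(t)=\sum_{r\ge 0}\frac{\pi_r(t)\,(1-sq^{m+2r})(tq^{m+r+1};q)_\infty}{(q;q)_r(sq^{m+r};q)_\infty}\,G_{m+2r}(s).
\end{align}
\end{theorem}

\begin{proof}
The two sides agree at $t=s$. We check that the right-hand side solves \eqref{eq:difference} by comparing the multiples of $G_{m+2r}(s)$. For $r=0$ this is immediate. For $r\ge 1$ we have $\pi_r(tq)=(tq^r-sq^{r-1})\pi_{r-1}(t)$, and after removing common factors the claim becomes
\begin{align*}
(t-sq^{r-1})(1-tq^{m+r+1})-t(1-q^r)(1-sq^{m+r})=(1-tq^{m+1})(tq^r-sq^{r-1}),
\end{align*}
which holds on expanding.

Thus the difference $D_m$ of the two sides solves \eqref{eq:difference} and vanishes at $t=s$. Suppose that the $D_m$ are not all zero. Let $d$ be the least total degree in $s,t$ that occurs in any of them, and let $Q(s,t)\ne 0$ be the part of degree $d$ of some $D_m$. Then \eqref{eq:difference} gives $Q(s,t)=Q(s,tq)$, so $Q$ does not involve $t$. But $Q(s,s)=0$, so $Q=0$, a contradiction.
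\end{proof}

For $m=2n$ and $r=l-n$, equation \eqref{eq:WP} reads
\begin{align*}
\frac{t^nG_{2n}(t)}{(tq;q)_\infty}=\sum_{l\ge n}\frac{(st^{-1};q)_{l-n}(s;q)_{l+n}}{(q;q)_{l-n}(tq;q)_{l+n}}\cdot\frac{t^l(1-sq^{2l})G_{2l}(s)}{(s;q)_\infty}.
\end{align*}
After multiplication by $(sz^2,sz^{-2};q)_\infty$, this is the conjugate WP-Bailey pair of \cite[Theorem~6.1]{CTW2026}, again with $z$ replaced by $z^2$.

\end{document}
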